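\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\def\P{\mathcal P}
\def\N{\mathbb N}
\def\pf{\noindent{\sl Proof--} }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A rigidity theorem for ungraded cogroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Leray, Berstein and Fresse, a graded connected cogroup in the category of algebras over an operad is a free algebra. We determine when connectedness is automatic. Consider an operad whose free products satisfy a Poincar\'e--Birkhoff--Witt theorem. We prove that all its cogroups are connected if and only if its binary operations cannot be assembled into a non-nilpotent associative product. In that case every comonoid is a cogroup and a free algebra, with no grading, completeness or finiteness hypothesis. This applies to Lie algebras, pre-Lie algebras and infinitely many other types of algebras, and it yields the classification of all representable functors from these categories to groups and monoids.
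\end{abstract}

\section*{Introduction}

In characteristic zero, a graded connected commutative Hopf algebra is a free commutative algebra (Leray \cite{Le}). Berstein \cite{Be} proved the analogue for cogroups in associative algebras. Fresse \cite{Fr} proved it for algebras over an arbitrary operad $\P$, and Oudom \cite{Ou} removed coassociativity. Livernet \cite{Li} showed that a pre-Lie algebra with a compatible connected nonassociative permutative coproduct is free, and related this rigidity theorem to that of Fresse.

All these results assume some form of connectedness. A cogroup $A$ represents a functor $B\mapsto\Hom_\P(A,B)$ with values in groups, so it is an affine group scheme for $\P$-algebras, and connectedness says that this group is unipotent. For commutative or associative algebras the hypothesis is needed, because of $GL_n$. On the other hand, Kan \cite{Ka} proved with no hypothesis at all that a comonoid in the category of groups is a free group. The purpose of this paper is to decide which operads behave as in Kan's theorem.

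We call a comonoid {\sl connected} if the iterated comultiplications of each element have bounded length in the free products $A\vee\dots\vee A$. We call $\P$ {\sl flat} if $A\vee B$ has a normal form that depends only on the vector spaces $A$ and $B$. The operads of commutative, associative, Lie and pre-Lie algebras are flat. Our result says that the groups of units of associative algebras are the only obstruction to connectedness.

\medskip

\noindent{\bf Theorem--} {\it For a flat operad $\P$ the following are equivalent.
\begin{itemize}
\item[a)] For every $d$, every associative bilinear product on $B^d$ that is natural in the $\P$-algebra $B$ is nilpotent.
\item[b)] Every comonoid in $\P$-algebras is connected.
\item[c)] Every cogroup in $\P$-algebras is connected.
\end{itemize}
When they hold, every comonoid is a cogroup and a free $\P$-algebra.}

\medskip

Condition a) can often be checked in arity three. We show that the theorem applies to Lie, pre-Lie and nonassociative permutative algebras, and to every variety covered by the Nielsen--Schreier criterion of Dotsenko and Umirbaev \cite{DU}. We then classify the cogroups. For example, the finitely generated pre-Lie cogroups represent exactly the functors $B\mapsto\exp(B\otimes\mathfrak g)$, where $\mathfrak g$ is a finite dimensional nilpotent permutative algebra. Over any flat operad, whether or not a) holds, a cogroup has a canonical series whose factors are subgroups of groups of units of associative algebras.

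The proof uses the degree of $f(gxh)$ in the middle variable $x$, where $f$ is a function on the group. Flatness prevents cancellation, so this degree is compatible with the comultiplication (see the fundamental lemma \ref{fund}). The idea of counting letters in a comultiplication goes back to Kan. Ungraded cogroups were studied by Bergman and Hausknecht \cite{BH}, mainly for associative rings. The Lie theory of complete cogroups is due to Lazard \cite{La} and Fresse \cite{Fr2}. Flatness is the analogue for free products of the functorial Poincar\'e--Birkhoff--Witt property of Dotsenko and Tamaroff \cite{DT}.

\medskip

The first section introduces flat operads and gives examples. The second deals with degrees, comonoids and associative coproducts. In the third section the main theorem is deduced from the fundamental lemma, whose proof occupies the fourth. The fifth section contains the classification, the case of pre-Lie algebras, and examples marking the limits of the theorem.

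\medskip

\noindent{\bf Notation.} We work over a field $K$ of characteristic $0$, and $\Sigma_n$ is the symmetric group. Generating series are exponential, and inequalities between them are coefficientwise.

\section{Free products and rooted trees}

\subsection{Operads} Let $\P$ be an operad with $\P(0)=0$ and $\P(1)=K$. An {\sl algebra} is a $\P$-algebra, and $\P(V)$ is the free algebra on $V$. We write $A^2$ for the span of the values of the operations of arity at least $2$, and call $A$ {\sl trivial} if $A^2=0$.

The categorical coproduct $A_1\vee\dots\vee A_n$ is called the {\sl free product}. It is spanned by operations applied to elements of the factors. The projection $\pi_i$ onto $A_i$ is the identity on $A_i$ and zero on the other factors.

\subsection{Definition} The operad $\P$ is {\sl flat} if there are $\Sigma_i\times\Sigma_j$-submodules $Z(i,j)\subset\P(i+j)$ such that the evaluation map
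\begin{equation}\label{eval}
Z(A,B)=\bigoplus_{i,j}Z(i,j)\otimes_{\Sigma_i\times\Sigma_j}\big(A^{\otimes i}\otimes B^{\otimes j}\big)\longrightarrow A\vee B
\end{equation}
is bijective for all algebras $A$ and $B$.

By iteration, $A_1\vee\dots\vee A_n$ is then a Schur functor of the vector spaces $A_i$. Once bases of the $A_i$ are chosen, it is a direct sum of subspaces indexed by finite families of basis vectors, with repetitions allowed. The nonzero components of an element are its {\sl terms}. The basis vectors indexing a term are its {\sl letters}.

Commutative algebras give a flat operad, since $A\vee B=A\oplus B\oplus(A\otimes B)$. So do associative algebras, where $A\vee B$ is the sum of the alternating tensor products.

\subsection{Lemma}\label{normal} {\it Let $\P$ be flat.
\begin{itemize}
\item[1)] A term whose letters all come from one factor has a single letter.
\item[2)] The terms with exactly one letter from each factor span a copy of $\P(n)\otimes A_1\otimes\dots\otimes A_n$.
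\item[3)] If $B_i\subset A_i$ are subalgebras spanned by parts of the bases, then $B_1\vee\dots\vee B_n$ is the subspace spanned by the terms with letters in the $B_i$.
\item[4)] The compositions $\circ_i:\P(r)\otimes\P(s)\to\P(r+s-1)$ are injective.
\end{itemize}}

\medskip

\pf For 1), take $A$ trivial and $B=0$ in (\ref{eval}). For 2), take each $A_i$ free on one generator and compare multilinear parts. Statement 3) is the naturality of (\ref{eval}).

For 4), let $B=\P(y_1,\dots,y_{r-1})$ and $U=\bigoplus_jZ(1,j)\otimes_{\Sigma_j}B^{\otimes j}$. Taking $A=\P(x)$ identifies the part of $U$ that is multilinear in the $y$'s with $\P(r)$. Now take $A=\P(x_1,\dots,x_s)$. The map $U\otimes A\to A\vee B$ is injective, and on multilinear parts it is the composition. \hfill$\Box$

\subsection{Lemma}\label{count} {\it Assume that each $\P(n)$ is finite dimensional, and let $f$ be the generating series of $\P$. Let $z(x,y)$ be the generating series of the multilinear components of the free product of two trivial algebras. If $z(f(x),f(y))\leq f(x+y)$, then $\P$ is flat.}

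\medskip

\pf Consider the kernel of the map from $\P(i+j)$ onto the corresponding multilinear component. It is spanned by composites containing an operation of arity at least $2$ whose inputs all come from one factor. Let $Z(i,j)$ be an equivariant complement. By induction on the number of arguments, (\ref{eval}) is surjective.

For free algebras, (\ref{eval}) is thus a surjection of Schur functors
$$Z(\P(X),\P(Y))\to\P(X\oplus Y),$$
and the inequality makes it bijective. Every algebra is a reflexive coequalizer of free algebras, and both sides of (\ref{eval}) preserve such coequalizers. \hfill$\Box$

\subsection{Rooted trees} A {\sl pre-Lie algebra} has a product satisfying
\begin{equation}\label{prelie}
(a\circ b)\circ c-a\circ(b\circ c)=(a\circ c)\circ b-a\circ(c\circ b).
\end{equation}
A {\sl nonassociative permutative algebra} has a product satisfying $(ab)c=(ac)b$.

Both operads have the labelled rooted trees as a basis \cite{CL,Li}. To compose, one substitutes a tree $S$ for a vertex $v$. In the second operad the children of $v$ are attached to the root of $S$. In the first, one sums over all ways of attaching them to vertices of $S$. In both cases $f=xe^f$.

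\subsection{Proposition}\label{trees} {\it The pre-Lie and nonassociative permutative operads are flat.}

\medskip

\pf The free product of two trivial algebras is spanned by trees with vertices of two colours. Suppose that a leaf $v'$ has the same colour as its parent $v$. Remove $v'$ and substitute for $v$ the product of $v$ and $v'$, which is zero. This expresses the tree through trees with the same vertices and a larger sum of depths.

Hence the trees with no such leaf span. Their series $t$ satisfies $z\leq t$ and
$$t=xe^{t-x}+ye^{t-y}.$$
Replacing $x,y$ by $f(x),f(y)$ turns this equation into $t=(x+y)e^t$, whose solution is $f(x+y)$. Lemma \ref{count} applies. \hfill$\Box$

\medskip

For pre-Lie algebras this basis is stated in the last section of \cite{Li}.

\subsection{Definition} We use Gr\"obner bases for shuffle operads \cite{DK}. A {\sl left comb} is a tree monomial whose vertices all lie on the path from the root to the smallest leaf.

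A {\sl comb operad} is an operad with finitely many generators in each arity that has a Gr\"obner basis of the following kind: each leading term is a left comb in which the two smallest leaves are attached to the same vertex.

This is condition (M2), one of the two hypotheses of the criterion in \cite{DU}. Free operads with finitely many generators in each arity satisfy it. So does the Lie operad, with leading term $[[a_1,a_2],a_3]$. By \cite{DU}, so do the operads of pre-Lie algebras, of Lie-admissible algebras, and of infinitely many other varieties with one binary operation. The use of left combs to obtain Poincar\'e--Birkhoff--Witt theorems is due to Khoroshkin \cite{Kh}.

\subsection{Proposition}\label{comb} {\it Every comb operad is flat.}

\medskip

\pf Call a left comb a {\sl word}. Denote its smallest leaf by $*$ and call its other leaves {\sl inputs}. Order its vertices starting from $*$. Let $u$ be the series of normal words, counted by their inputs, including the empty word.

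Any monomial is a word with monomials substituted for its inputs. A divisor that is a left comb lies either in the word or in one of these monomials. Normal monomials form a basis of $\P$, so
\begin{equation}\label{fprime}
f'=u(f).
\end{equation}

Now take inputs of two kinds, every input of the first kind being larger than every input of the second. Call a normal word {\sl reduced} if it is empty or if its first vertex carries an input of the second kind. A normal word is uniquely a normal word in inputs of the first kind followed by a reduced word. Conversely, every such concatenation is normal. Indeed, the smallest input of a segment meeting both parts is of the second kind, so it is not on the first vertex of the segment. Thus reduced words have the series $\Phi(s,t)=u(s+t)/u(s)$.

Let $D=V\vee W$ with $V,W$ trivial. The series $\partial_xz$ counts multilinear elements of $D$ with one extra variable $*$ from $V$. Order the variables so that $*$ comes first, then those from $W$, then the others from $V$. These elements are spanned by words whose inputs are multilinear basis elements of $D$, ordered by their smallest variables. An input is either a single variable from $V$ (first kind) or involves a variable from $W$ (second kind).

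Expand such a word in normal monomials. Those that are not words can be rewritten with fewer inputs. Those that are non-reduced words vanish, because $V$ is trivial. By induction on the number of inputs, reduced words span, and
$$\partial_xz\leq\Phi(x,z-x),\qquad z(0,y)=y.$$
By (\ref{fprime}), the series $\zeta=f(f^{-1}(x)+f^{-1}(y))$ satisfies these relations with equality. Induction on the degree gives $z\leq\zeta$, and lemma \ref{count} applies. \hfill$\Box$

\section{Comonoids and associative coproducts}

From now on $\P$ is flat, unless otherwise stated.

\subsection{Definitions} Let $\Gamma$ be $\N$, or $\N^2$ with the lexicographic order. A {\sl degree} on an algebra $A$ is a function $w:A\setminus\{0\}\to\Gamma$, extended by $w(0)=-\infty$, such that the sets $\{w\leq\gamma\}$ are subspaces and
$$w(p(a_1,\dots,a_r))\leq w(a_1)+\dots+w(a_r)\qquad\text{for } p\in\P(r).$$
The constant functions $0$ and $1$ are degrees.

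A basis is {\sl adapted} to $w$ if each subspace $\{w\leq\gamma\}$ is spanned by a part of it. Since $\Gamma$ is well ordered, adapted bases exist, and an adapted basis of a subspace extends to one of $A$.

Degrees on the factors induce a degree on a free product. An element has degree at most $\gamma$ if it is a sum of operations applied to elements of the factors of total degree at most $\gamma$. This construction is associative. The degree induced by the constant $1$ on all factors is the {\sl length}.

\subsection{Lemma}\label{nocancel} {\it Let the factors of a free product carry degrees.
\begin{itemize}
\item[1)] In adapted bases, the degree of an element is the largest total degree of the letters of one of its terms.
\item[2)] A free product of degree-preserving morphisms preserves degrees.
\item[3)] For $\Gamma=\N$, one has $\gr(A\vee B)=\gr A\vee\gr B$.
\end{itemize}}

\medskip

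\pf Apply flatness to free algebras. It shows that $p(a_1,\dots,a_i,b_1,\dots,b_j)$ is a combination of elements $q(\alpha_1,\dots,\beta_1,\dots)$ with $q$ in $Z$. Here the $\alpha$'s are operations on the $a$'s, the $\beta$'s are operations on the $b$'s, and each argument is used exactly once. So passing to the normal form does not raise the total degree. The same holds for $n$ factors, which proves 1).

A degree-preserving morphism sends an adapted basis to a part of an adapted basis, whence 2). By 1), both sides of 3) are $Z(\gr A,\gr B)$. \hfill$\Box$

\subsection{Definitions} A {\sl comonoid} is an algebra $A$ with a morphism $\mu:A\to A\vee A$ such that
$$(\mu\vee1)\mu=(1\vee\mu)\mu,\qquad \pi_1\mu=\pi_2\mu=1.$$
The sets $\Hom_\P(A,B)$ are then monoids with unit $0$. We call $A$ a {\sl cogroup} if they are groups.

Let $\mu_n:A\to A^{\vee n}$ be the iterated comultiplication, with $\mu_1=1$ and $\mu_0=0$. It is injective for $n\geq1$. Write $a^{(i)}$ for the copy of $a$ in the $i$-th factor. By lemma \ref{normal}, the one-letter terms of $\mu(a)$ add up to $a^{(1)}+a^{(2)}$, and every other term has letters in both factors.

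Let $\ell_n(a)$ be the length of $\mu_n(a)$. Killing the last factor shows that $\ell_n\leq\ell_{n+1}$. Put
$$\nu(a)=\sup_n\ell_n(a),\qquad N=\{a\in A\mid\nu(a)<\infty\}.$$
We call $N$ the {\sl connected part} of $A$, and say that $A$ is {\sl connected} if $N=A$. A comonoid graded in positive degrees is connected, since length is bounded by degree.

\subsection{Definition}\label{assoc} An {\sl associative coproduct} on a vector space $C$ is a linear map $\delta:C\to\P(2)\otimes C\otimes C$ whose two iterates $C\to\P(3)\otimes C^{\otimes3}$ agree. Equivalently, convolution makes $\Hom(C,B)$ an associative algebra for every algebra $B$. For $C=K^d$ these are exactly the natural associative bilinear products on $B^d$.

Denote by $\delta_n:C\to\P(n)\otimes C^{\otimes n}$ the iterates, with $\delta_1=1$. We call $\delta$ {\sl nilpotent} if $\delta_n=0$ for some $n$. Condition a) of the introduction reads:
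\begin{equation}\tag{N}
\text{every finite dimensional associative coproduct is nilpotent.}
\end{equation}

The law $x+y+xy$ makes $\Hom(C,B)$ a monoid, represented by $\P(C)$. Its group of invertible elements is represented by the cogroup
$$A_C=\P(C\oplus C)/(x+y+xy,\ x+y+yx).$$
Here $x,y$ are the two inclusions of $C$, and the relations are evaluated on all elements of $C$.

\subsection{Lemma}\label{primitive} {\it If {\rm(N)} holds, no associative coproduct on a nonzero vector space is injective.}

\medskip

\pf Fix $c\neq0$ in $C$. Let $E_{n,i}$ be the smallest subspace of $C$ in which the $i$-th tensor factor of $\delta_n(c)$ can be taken. It is finite dimensional.

One obtains $\delta_{n+1}(c)$ from $\delta_n(c)$ by applying $\delta$ in any one position and composing. Using the last or the first position, we get $E_{n+1,i}\subset E_{n,i}$ for $i<n$ and $E_{n+1,i}\subset E_{n,i-1}$ for $i>2$. Hence $E=\sum E_{n,i}$ is already the sum over $n\leq3$, and is finite dimensional. Using position $i$ and the injectivity of $\circ_i$, we get
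$$\delta(E_{n,i})\subset\P(2)\otimes E_{n+1,i}\otimes E_{n+1,i+1}.$$

So $\delta$ restricts to $E$, which contains $c$. By (N) there is a largest $n$ with $\delta_n(c)\neq0$. For this $n$ we have $E_{n,1}\neq0$ and $\delta(E_{n,1})=0$. \hfill$\Box$

\subsection{Proposition}\label{test} {\it Condition {\rm(N)} holds whenever
\begin{equation}\label{cubic}
(\P(2)\circ_1\P(2))\cap(\P(2)\circ_2\P(2))=0\quad\text{in }\P(3).
\end{equation}
It holds for comb operads, and for the pre-Lie and nonassociative permutative operads.}

\medskip

\pf The coefficients of $\delta_3$ lie in the intersection (\ref{cubic}), which proves the first statement. By symmetry, (\ref{cubic}) holds if the quadratic monomials in which a given pair of variables is not multiplied first are linearly independent in $\P(3)$.

In a comb operad this is true for the pair $a_1,a_2$, because these monomials are normal. For pre-Lie algebras, consider the three relations (\ref{prelie}) in $a_1,a_2,a_3$. Up to sign, their components in which $a_1$ and $a_3$ are multiplied first are
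$$(a_1\circ a_3)\circ a_2,\qquad a_2\circ(a_1\circ a_3-a_3\circ a_1),\qquad(a_3\circ a_1)\circ a_2.$$
These are independent in the free operad, so no nonzero relation avoids such monomials.

For nonassociative permutative algebras, the intersection (\ref{cubic}) is spanned by the tree with root $2$ and leaves $1,3$. Computing $\delta_4$ with $\circ_1$ gives trees with root $3$, and computing it with $\circ_3$ gives trees with root $2$. Hence $\delta_4=0$. \hfill$\Box$

\section{The connected part and the main theorem}

\subsection{Proposition}\label{part} {\it The connected part $N$ of a comonoid is a subalgebra, and $\nu$ is a degree on $N$, with $\nu\geq1$ on nonzero elements. One has $\mu(N)\subset N\vee N$, and each $\mu_n:N\to N^{\vee n}$, $n\geq1$, preserves $\nu$.}

\medskip

\pf Each $\ell_n$ is a degree, which gives the first sentence. Since $\mu_{2n}=(\mu_n\vee\mu_n)\mu$, lemma \ref{nocancel} shows that $\ell_{2n}(a)$ is the degree of $\mu(a)$ when both factors carry $\ell_n$.

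Let $a\in N$, and let $E$ be the smallest subspace with $\mu(a)\in Z(E,E)$. It is finite dimensional. By lemma \ref{nocancel}, $\ell_n\leq\ell_{2n}(a)\leq\nu(a)$ on $E$ for all $n$, so $E\subset N$. The subspaces $E\cap\{\ell_n\leq j\}$ decrease with $n$, so $\ell_n=\nu$ on $E$ for large $n$. Therefore $\mu(a)$ has degree $\nu(a)$ when both factors carry $\nu$. Iterating gives the statement for $\mu_n$. \hfill$\Box$

\subsection{Proposition}\label{leray} {\it A connected comonoid is a free algebra and a cogroup.}

\medskip

\pf By proposition \ref{part} and lemma \ref{nocancel}, the algebra $H=\gr_\nu A$ is a comonoid graded in positive degrees. It is free by the theorem of Fresse and Oudom \cite{Fr,Ou}, whose argument we recall.

Let $W$ be a homogeneous complement of $H^2$. Suppose that the surjection $\varphi:\P(W)\to H$ has a nonzero kernel, and let $r$ be a nonzero element of least degree in it. Lift $\mu$ to a homogeneous morphism $\tilde\mu:\P(W)\to\P(W)\vee\P(W)$ with $\pi_1\tilde\mu=\pi_2\tilde\mu=1$. In the degree of $r$, the kernel of $\varphi\vee\varphi$ is the sum of the two copies of the kernel of $\varphi$. So $\tilde\mu(r)=r^{(1)}+r^{(2)}$. Let $r_k$ be the nonzero component of $r$ of least arity; then $k\geq2$. Identifying the two factors gives $2^kr_k=2r_k$, a contradiction.

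Thus $H=\P(W)$, and lifts of a homogeneous basis of $W$ generate $A$ freely. For such a generator $a$, the letters of $\mu(a)-a^{(1)}-a^{(2)}$ have degree less than $\nu(a)$. Given $g\in\Hom_\P(A,B)$, the equation $g\cdot h=0$ can therefore be solved for $h$ by induction on the degree of the generators. \hfill$\Box$

\subsection{Main Theorem}\label{main} {\it For a flat operad $\P$ the following are equivalent.
\begin{itemize}
\item[a)] Condition {\rm(N)} holds.
\item[b)] Every comonoid is connected.
\item[c)] Every cogroup is connected.
\end{itemize}
When they hold, every comonoid is a cogroup and a free algebra. They hold for all comb operads, and for Lie, pre-Lie and nonassociative permutative algebras.}

\medskip

The proof rests on the next lemma, which does not assume (N).

\subsection{Fundamental Lemma}\label{fund} {\it Let $A$ be a comonoid over a flat operad, with connected part $N$. Let $m(a)$ be the degree of $\mu_3(a)$ when the three factors carry the constant degrees $0,1,0$. Put $M_k=\{m\leq k\}$.
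\begin{itemize}
\item[1)] The function $m$ is a degree and $M_0=0$. For $1\leq i\leq n$, the map $\mu_n$ preserves degrees when $A$ and the $i$-th factor carry $m$ and the other factors carry $0$.
\item[2)] Suppose that $N\neq A$, and let $k$ be the least integer with $M_k\not\subset N$. Then $\mu$ induces an injective associative coproduct on $C=(M_k+N)/N$.
\end{itemize}}

\subsection{Corollary} {\it Let $A$ be a comonoid over any flat operad. The subalgebras $A_k$ generated by the $M_k$ are subcomonoids with union $A$, and they are cogroups if $A$ is. There are associative coproducts on vector spaces $C_k$ such that the kernel of
$$\Hom_\P(A_k,B)\to\Hom_\P(A_{k-1},B)$$
embeds naturally in the monoid $(\Hom(C_k,B),\,x+y+xy)$.}

\medskip

\pf Take a basis adapted to $m$, and let $a\in M_k$. By property 1), the letters of a term of $\mu(a)$ that lie in a given factor have total degree at most $k$. So they belong to $M_k$, and to $M_{k-1}$ if there are at least two of them. In particular $\mu(A_k)\subset A_k\vee A_k$. The inverse of a cogroup reverses the three factors of $\mu_3$, so it preserves $m$.

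The kernel is represented by the quotient of $A_k$ by the ideal generated by $A_{k-1}$. This quotient is generated by the image $C_k$ of $M_k$. On $C_k$ we have $\mu(c)=c^{(1)}+c^{(2)}+\delta(c)$ with $\delta(c)\in\P(2)\otimes C_k\otimes C_k$. Coassociativity and lemma \ref{normal}\,(2) show that $\delta$ is associative. \hfill$\Box$

\subsection{Proof of the main theorem} If (N) holds, property 2) of the fundamental lemma and lemma \ref{primitive} give $N=A$ for every comonoid. So a) implies b), and b) clearly implies c).

Suppose that a finite dimensional $C$ carries a non-nilpotent associative coproduct. Consider the cogroup $A_C$ of \ref{assoc}. Sending $x$ to the identity and $y$ to its opposite defines a morphism from $A_C$ to the trivial algebra $C$. In the image of $\mu_n(x(c))$ in $C^{\vee n}$, the terms with one letter in each factor add up to $\delta_n(c)$. Hence $\ell_n(x(c))\geq n$ whenever $\delta_n(c)\neq0$. This happens for infinitely many $n$ for some vector $c$ of a basis of $C$, so $A_C$ is not connected. Thus c) implies a).

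The remaining statements follow from propositions \ref{leray}, \ref{trees}, \ref{comb} and \ref{test}. \hfill$\Box$

\section{Proof of the fundamental lemma \ref{fund}}

\subsection{Proof of property 1)} The function $m$ is a degree because $\mu_3$ is an injective morphism. If $m(a)\leq0$, then $\mu_3(a)$ lies in the subalgebra generated by the outer factors, so $a=\pi_2\mu_3(a)=0$.

Give the factors of $A^{\vee4}$ the constant degrees $0,1,0,0$, and compute the degree of $\mu_4(a)$ in two ways, using
$$\mu_4=(1\vee1\vee\mu)\mu_3=(\mu_3\vee1)\mu.$$
Being injective, $\mu$ preserves degrees when all its copies of $A$ carry $0$. By lemma \ref{nocancel}\,(2), the first expression gives $m(a)$.

By the definition of $m$, the map $\mu_3$ preserves degrees from $m$ to $(0,1,0)$. By the same lemma, the second expression gives the degree of $\mu(a)$ when the factors carry $m$ and $0$.

This proves the case $n=2$, $i=1$, and the case $i=2$ is symmetric. The general case follows by iteration and lemma \ref{nocancel}\,(2). \hfill$\Box$

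\subsection{Definition--Notation} In any basis of $A$ containing a basis of $N$, call a letter {\sl new} if it is not in $N$.

Define a degree $w$ on $A$, with values in $\N^2$, by
$$w(a)=(0,\nu(a))\ \text{ for } 0\neq a\in N,\qquad w(a)=(1,0)\ \text{ for } a\notin N.$$
Let $w_n(a)$ be the degree of $\mu_n(a)$ when all factors carry $w$. Each $w_n$ is a degree, and $w_n\geq w$. By proposition \ref{part}, $w_n=w$ on $N$. In particular $N=\{w_n<(1,0)\}$ for every $n\geq1$.

\subsection{Lemma}\label{wedge} {\it If each term of $\mu_3(a_0)$ has at most one new letter, then $a_0\in N$.}

\medskip

\pf The hypothesis gives $w_3(a_0)<(2,0)$. Suppose that $a_0\notin N$, and choose $a\notin N$ with $w_3(a)$ minimal. Then $w_3(a)<(2,0)$.

We first show that
\begin{equation}\label{six}
w_6(a)\leq w_3(a).
\end{equation}
Use a basis adapted to $w$. Write $\mu_3(a)=Y+Y'$, where $Y$ is the sum of the terms with a new letter in the middle factor. Then $Y'\in A\vee N\vee A$. No term has two new letters, so $Y\in N\vee A\vee N$.

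For $1\leq i\leq6$ we have $\mu_6=\phi\mu_3$, where $\phi=\mu_{i-1}\vee1\vee\mu_{6-i}$. No term of $\phi(Y')$ has a new letter in the $i$-th factor. So every term of $\mu_6(a)$ with such a letter is a term of $\phi(Y)$. By proposition \ref{part}, $\phi$ does not raise degrees on $N\vee A\vee N$. Hence these terms have degree at most $w_3(a)$. The terms with no new letter have degree less than $(1,0)$. This proves (\ref{six}).

Since $\mu_6=(\mu_3\vee\mu_3)\mu$, lemma \ref{nocancel} shows that $w_6(a)$ is the degree of $\mu(a)$ when both factors carry $w_3$. Take a basis adapted to $w_3$. Every new letter has degree at least $w_3(a)$, by minimality, and every letter has positive degree. By (\ref{six}), a term of $\mu(a)$ containing a new letter contains no other letter. Therefore
$$\mu(a)=a^{(1)}+a^{(2)}+\beta,\qquad\beta\in N\vee N.$$

It follows that
$$\mu_{n+1}(a)=\mu_n(a)+a^{(n+1)}+(\mu_n\vee1)(\beta).$$
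By proposition \ref{part}, the length of the last summand is at most the $\nu$-degree of $\beta$, which does not depend on $n$. So the $\ell_n(a)$ are bounded and $a\in N$, a contradiction. \hfill$\Box$

\subsection{Proof of property 2)} We have $M_{k-1}\subset N\cap M_k\subset M_k$. Choose a basis of $A$ in which $N$ and $M_1,\dots,M_k$ are spanned by basis vectors.

Let $a\in M_k$. By property 1), all letters of $\mu_n(a)$ lie in $M_k$, and in each term the letters of a given factor have total $m$-degree at most $k$. A new letter of $M_k$ has $m$-degree exactly $k$. Hence:
\begin{equation}\label{alone}
\text{in a term of $\mu_n(a)$, a new letter is the only letter of its factor.}
\end{equation}

Let $I_n\subset A^{\vee n}$ be the sum of the $n$ subalgebras $A\vee\dots\vee N\vee\dots\vee A$. It is spanned by the terms in which some factor has no new letter. By lemma \ref{normal}, $\P(n)\otimes C^{\otimes n}$ embeds in $A^{\vee n}/I_n$. By (\ref{alone}), the class of $\mu_n(a)$ lies in this subspace, and it vanishes for $a\in N$. We obtain maps
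$$\delta_n:C\to\P(n)\otimes C^{\otimes n}.$$

Both $\mu\vee1$ and $1\vee\mu$ send $I_2$ into $I_3$. An operation applied to an element of $I_2$ and an element of the remaining factor also lies in $I_3$. So $\delta_3$ is equal to each of the two iterates of $\delta=\delta_2$. Thus $\delta$ is an associative coproduct.

Suppose that $\delta$ kills the class of $a\in M_k$, that is, $\mu(a)\in N\vee A+A\vee N$. Applying $\mu\vee1$ and $1\vee\mu$, we find that $\mu_3(a)$ belongs to both
$$N\vee N\vee A+A\vee A\vee N\qquad\text{and}\qquad N\vee A\vee A+A\vee N\vee N.$$
These subspaces are spanned by terms. The first excludes new letters in the third factor together with another factor. The second excludes new letters in the first factor together with another factor. So the new letters of a term of $\mu_3(a)$ all lie in one factor, and by (\ref{alone}) there is at most one. Lemma \ref{wedge} gives $a\in N$. Hence $\delta$ is injective. \hfill$\Box$

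\section{Classification of cogroups}

We use the following theorem of Lazard \cite{La}; see also \cite{Fr2}.

\medskip

\noindent{\bf Theorem} \cite{La}. {\it Let $F(x,y)$ be an associative formal series with coefficients in an operad over $K$, such that $F(x,0)=F(0,x)=x$ and $F(x,x)=2x$. Then twice the bilinear part of $F$ is a Lie bracket, and $F$ is its Campbell--Hausdorff series.}

\subsection{Definition} A {\sl Lie coproduct} on $W$ is a linear map $W\to\P(2)\otimes W\otimes W$ whose convolution is a Lie bracket on $\Hom(W,B)$ for every algebra $B$. It is {\sl conilpotent} if each element of $W$ is killed by all sufficiently long iterated brackets. In that case the Campbell--Hausdorff series makes $\Hom(W,B)$ a group, so $\P(W)$ is a cogroup.

If $\P$ is binary and quadratic, Lie coproducts are the coalgebra structures over the Koszul dual operad \cite{GK}. They are the cocommutative coassociative coproducts for Lie algebras, and the permutative coproducts for pre-Lie algebras. Recall that a {\sl permutative} algebra is an associative algebra with $abc=acb$.

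\subsection{Theorem}\label{class} {\it Let $\P$ be a flat operad satisfying {\rm(N)}. Then $W\mapsto\P(W)$ is an equivalence from vector spaces with a conilpotent Lie coproduct to comonoids in $\P$-algebras.}

\medskip

\pf Let $A$ be a comonoid. It is connected by theorem \ref{main}, and $\gr_\nu A$ is free by the proof of proposition \ref{leray}. Let $\psi:A\to A$ be $\mu$ followed by the identification of the two factors. It represents $g\mapsto g\cdot g$.

The morphism $\psi$ does not raise $\nu$. On $\gr_\nu A$ it is triangular for the filtration by arity, and it acts by $2^r$ in arity $r$. So on each subspace $\{\nu\leq j\}$ it is annihilated by a polynomial whose roots are among $2,4,\dots,2^j$.

Let $W$ be its generalized eigenspace for the eigenvalue $2$. Then $\gr W$ is a complement of $(\gr A)^2$, so $A=\P(W)$. The map $\psi-2$ sends $W$ into $W\cap A^2=0$. Hence the law on $\Hom(W,B)$ satisfies $g\cdot g=2g$. Apply Lazard's theorem to the operad with components $\Hom(W,\P(n)\otimes W^{\otimes n})$. It shows that the law is the Campbell--Hausdorff law of a Lie coproduct on $W$.

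The iterated group commutator of $n$ elements is represented by a morphism $A\to A^{\vee n}$. This morphism is some $\mu_q$, followed by inversions and identifications of factors. So its value on $a\in W$ has length at most $\nu(a)$. Its multilinear part is the iterated bracket, which therefore kills $a$ when $n>\nu(a)$. Thus $W$ is conilpotent.

Finally, a morphism of comonoids commutes with $\psi$. So it preserves the subspaces $W$ and the bilinear parts of the laws, which proves full faithfulness. \hfill$\Box$

\subsection{Theorem}\label{prelieThm} {\it For an arbitrary pre-Lie algebra $L$ the following are equivalent.
\begin{itemize}
\item[a)] $L$ has a connected nonassociative permutative coproduct $\Delta$, in the sense of {\rm\cite{Li}}, with $\Delta(a\circ b)=a\otimes b+\Delta(a)\circ b$.
\item[b)] $L$ is free.
\item[c)] $L$ admits a cogroup structure.
\item[d)] $L$ admits a comonoid structure.
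\end{itemize}
The finitely generated comonoids represent exactly the functors $B\mapsto\exp(B\otimes\mathfrak g)$, where $\mathfrak g$ is a finite dimensional nilpotent permutative algebra and
$$[a\otimes\alpha,b\otimes\beta]=(a\circ b)\otimes\alpha\beta-(b\circ a)\otimes\beta\alpha.$$}

\pf The equivalence of a) and b) is the rigidity theorem of \cite{Li}. A free algebra represents an additive group, so b) implies c), and c) implies d). Theorem \ref{main} shows that d) implies b).

The last statement is theorem \ref{class} with $\mathfrak g=W^*$. By lemma \ref{normal}\,(4), the left-normed brackets of length $n$ vanish for all $B$ if and only if $\mathfrak g^n=0$. \hfill$\Box$

\subsection{Remarks}

\subsubsection{Flatness cannot be omitted} In the pre-Lie operad, let $a\{b_1,\dots,b_k\}$ be the tree with root $a$ and leaves $b_1,\dots,b_k$. The law
$$a\cdot b=b+\sum_{k\geq0}\frac1{k!}\,a\{b,\dots,b\}$$
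is associative; it is the law of the group of formal flows \cite{AG}. Let $\P$ be the quotient of the pre-Lie operad by $a\{b_1,b_2,b_3\}$. The trees $a\{b_1,\dots,b_k\}$ with $k\geq3$ vanish in $\P$, so the law becomes polynomial.

Its invertible elements are represented by a cogroup. The largest commutative associative quotient of this cogroup is the augmentation ideal of $K[t,t^{-1}]$, so the cogroup is neither free nor connected. Yet $\P$ agrees with the pre-Lie operad in arities at most $3$, so it satisfies (\ref{cubic}).

\subsubsection{Freeness when {\rm(N)} fails} The criterion of theorem \ref{main} is exact for connectedness. For freeness we obtain only a partial converse. Suppose that $C$ and $B$ are finite dimensional and that $\Hom(C,B)$ is not nilpotent. Then $\det(1+L_x)$, where $L_x$ is left multiplication by $x$, is a nonconstant unit on the variety $\Hom_\P(A_C,B)$. This variety is not an affine space, so $A_C$ is not free. We do not know whether every flat operad for which (N) fails has a non-free cogroup.

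\subsubsection{Other criteria for freeness} Connectedness cannot be dropped from condition a) of theorem \ref{prelieThm}. The algebra $Ke$ with $e\circ e=e$ and $\Delta(e)=-e\otimes e$ satisfies all the other requirements.

Nor can the comultiplication be replaced by a homological condition. Let $L$ be the pre-Lie algebra with generators $a,b$ and the relation $a\circ b=a+b$. After adjoining a unit, the relation reads $\alpha\circ\beta=1$, with $\alpha=1-a$ and $\beta=1-b$. Consider an extension of $L$ by an ideal $J$ with $J\circ J=0$. Lift $\alpha$ and $\beta$, so that $\alpha\circ\beta=1+j$ with $j\in J$. By (\ref{prelie}),
$$(\alpha-\alpha\circ j)\circ(\beta-\beta\circ j+j\circ\beta)=\alpha\circ\beta-(\alpha\circ\beta)\circ j=1.$$
So every such extension splits.

However, $L$ is not free. Since $L/L^2$ has dimension one, it would be free on one generator, and its associative quotients would be commutative. But two shift operators with $\alpha\beta=1\neq\beta\alpha$ give a noncommutative associative quotient.

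\begin{thebibliography}{99}

\bibitem{AG} A. Agrachev and R. Gamkrelidze, \emph{Chronological algebras and nonstationary vector fields}, J. Soviet Math. \textbf{17} (1981), 1650--1675.

\bibitem{BH} G. M. Bergman and A. O. Hausknecht, \emph{Cogroups and co-rings in categories of associative rings}, Math. Surveys Monogr. 45, Amer. Math. Soc., 1996.

\bibitem{Be} I. Berstein, \emph{On co-groups in the category of graded algebras}, Trans. Amer. Math. Soc. \textbf{115} (1965), 257--269.

\bibitem{CL} F. Chapoton and M. Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Internat. Math. Res. Notices (2001), no. 8, 395--408.

\bibitem{DK} V. Dotsenko and A. Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. \textbf{153} (2010), 363--396.

\bibitem{DT} V. Dotsenko and P. Tamaroff, \emph{Endofunctors and Poincar\'e--Birkhoff--Witt theorems}, Int. Math. Res. Not. (2021).

\bibitem{DU} V. Dotsenko and U. Umirbaev, \emph{An effective criterion for Nielsen--Schreier varieties}, arXiv:2205.05364.

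\bibitem{Fr} B. Fresse, \emph{Cogroups in algebras over an operad are free algebras}, Comment. Math. Helv. \textbf{73} (1998), 637--676.

\bibitem{Fr2} B. Fresse, \emph{Lie theory of formal groups over an operad}, J. Algebra \textbf{202} (1998), 455--511.

\bibitem{GK} V. Ginzburg and M. Kapranov, \emph{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem{Ka} D. M. Kan, \emph{On monoids and their dual}, Bol. Soc. Mat. Mexicana (2) \textbf{3} (1958), 52--61.

\bibitem{Kh} A. Khoroshkin, \emph{PBW property for associative universal enveloping algebras over an operad}, Int. Math. Res. Not. (2022).

\bibitem{La} M. Lazard, \emph{Lois de groupes et analyseurs}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{72} (1955), 299--400.

\bibitem{Le} J. Leray, \emph{Sur la forme des espaces topologiques et sur les points fixes des repr\'esentations}, J. Math. Pures Appl. (9) \textbf{24} (1945), 95--167.

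\bibitem{Li} M. Livernet, \emph{A rigidity theorem for pre-Lie algebras}, J. Pure Appl. Algebra \textbf{207} (2006), 1--18.

\bibitem{Ou} J.-M. Oudom, \emph{Th\'eor\`eme de Leray dans la cat\'egorie des alg\`ebres sur une op\'erade}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 101--106.

\end{thebibliography}

\end{document}
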